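\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Hs}{\mathcal{H}^{N-1}}

\title{A short proof of the weak-$L^q$ characterization\\ of Sobolev and $BV$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a result of Brezis, Van Schaftingen and Yung, Poliakovsky characterized $W^{1,q}$ and $BV$ on Lipschitz domains by the level sets of a difference quotient. We give a short proof of both halves of his theorem, for all $q\geq1$ at once. The upper bound follows from midpoint convexity, without covering lemmas, maximal functions or the method of rotations. The lower bound, with the original constant, follows from one use of the layer-cake formula, without the Bourgain--Brezis--Mironescu formula.
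\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be open, $1\le q<\infty$ and $u\in L^q(\Omega,\R^m)$. For $s>0$ put
\[
\mu_{u,\Omega}(s):=\Leb^{2N}\bigg(\bigg\{(x,y)\in\Omega\times\Omega\;:\;
\frac{|u(y)-u(x)|^q}{|y-x|^{q+N}}>s\bigg\}\bigg).
\]
We also write
\[
k_{q,N}:=\int_{S^{N-1}}|z_1|^q\,d\Hs(z),\qquad \sigma_N:=\Hs(S^{N-1}).
\]
The study of $\mu_{u,\Omega}$ began with a theorem of Brezis, Van Schaftingen and Yung, which we recall but shall not use.

\begin{theorem}[\cite{BVY}]\label{thm:BVY}
There are $c_N,C_N>0$ such that all $q\ge1$ and $u\in C^\infty_c(\R^N)$ satisfy
\[
c_N^q\int_{\R^N}|\nabla u|^q\,dx\le\sup_{s>0}s\,\mu_{u,\R^N}(s)\le C_N\int_{\R^N}|\nabla u|^q\,dx .
\]
\end{theorem}

They asked whether these bounds persist for non-smooth functions, and whether finiteness of the supremum forces $u$ to lie in $W^{1,q}$ or $BV$. Poliakovsky \cite{P} answered both questions. To state his theorem, let
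\[
D_q(u,\Omega):=\begin{cases}
\int_\Omega|\nabla u|^q\,dx&\text{if $q>1$ and $u\in W^{1,q}(\Omega,\R^m)$},\\
\|Du\|(\Omega)&\text{if $q=1$ and $u\in BV(\Omega,\R^m)$},\\
+\infty&\text{otherwise}.
\end{cases}
\]
Matrices carry the operator norm. A \emph{Lipschitz domain} is a connected open set, bounded or not, with compact (possibly empty) Lipschitz boundary. These two conventions are discussed in Remark~\ref{rem:conv}.

\begin{theorem}[{\cite[Theorem 1.3]{P}}]\label{thm:main}
For each Lipschitz domain $\Omega\subset\R^N$ there is $C_\Omega>0$, with $C_{\R^N}=1$, such that all $q\ge1$ and $u\in L^q(\Omega,\R^m)$ satisfy
\begin{equation}\label{eq:main}
\frac{k_{q,N}}{N+q}\,D_q(u,\Omega)\le\limsup_{s\to+\infty}s\,\mu_{u,\Omega}(s)
\le\sup_{s>0}s\,\mu_{u,\Omega}(s)\le C_\Omega^q\,\widetilde C_N\,D_q(u,\Omega),
\end{equation}
where $\widetilde C_N$ depends only on $N$.
\end{theorem}

The purpose of this note is to give a simple proof of Theorem~\ref{thm:main}. The proof yields the explicit value
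\begin{equation}\label{eq:CN}
\widetilde C_N=\frac{\sigma_N\ln2}{1-2^{-N}},
\end{equation}
and it gives \eqref{eq:main} with $C_\Omega=1$ on every convex open set.

\begin{remark}\label{rem:conv}
The statement in \cite{P} specifies neither the behaviour of $\partial\Omega$ at infinity nor the matrix norm. Both need some care; see Section~\ref{sec:conv}.
\begin{itemize}
\item[(a)] We prove the lower bound on every open set. We prove the upper bound on every open set with the extension property \eqref{eq:ext}, which covers all domains to which the proof in \cite{P} applies. The upper bound can fail if $\partial\Omega$ is Lipschitz but not compact.
\item[(b)] Our proof also gives \eqref{eq:main} with the Hilbert--Schmidt norm if $\min\{m,N\}=1$ or $q\le2$. In the remaining cases the upper bound still holds for that norm, but the lower constant is incorrect for large $q$. Remark~\ref{rem:norm} determines when it is correct.
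\end{itemize}
\end{remark}

The natural quantity for the proof involves no matrix norm. For $\n\in S^{N-1}$, let $V_{\n}(u,\Omega)\in[0,+\infty]$ be the $L^q$ norm of the distribution $\partial_{\n}u$, or its total variation if $q=1$. That is, with $1/q+1/q'=1$,
\[
V_{\n}(u,\Omega):=\sup\bigg\{\Big|\int_\Omega u\cdot\partial_{\n}\f\,dx\Big|\;:\;
\f\in C_c^\infty(\Omega,\R^m),\ \|\f\|_{L^{q'}}\le1\bigg\}.
\]
This is a lower semicontinuous function of $\n$, and we set
\[
\E_q(u,\Omega):=\int_{S^{N-1}}V_{\n}(u,\Omega)^q\,d\Hs(\n).
\]
For scalar functions $\E_q=k_{q,N}D_q$. We deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:key}
Let $\Omega\subset\R^N$ be open, $q\ge1$ and $u\in L^q(\Omega,\R^m)$. Then
\begin{equation}\label{eq:lower}
\E_q(u,\Omega)\le(N+q)\limsup_{s\to+\infty}s\,\mu_{u,\Omega}(s).
\end{equation}
If $\Omega$ is convex, then also
\begin{equation}\label{eq:upper}
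\sup_{s>0}s\,\mu_{u,\Omega}(s)\le\frac{\ln2}{1-2^{-N}}\,\E_q(u,\Omega).
\end{equation}
\end{theorem}

Both inequalities come from the integral
\begin{equation}\label{eq:J}
J(\e,s):=\iint_{\{(x,y)\in\Omega\times\Omega\,:\,|y-x|>\e\}}
\bigg(\frac{|u(y)-u(x)|^q}{|y-x|^{q+N}}-s\bigg)_+dx\,dy .
\end{equation}
Cutting each segment $[x,y]$ at its midpoint shows that $J(2\e,2^{-N}s)\le J(\e,s)$, and subtracting $J(2\e,s)$ from both sides gives \eqref{eq:upper}. Computing $J(\e,0)$ once in polar coordinates and once by level sets gives \eqref{eq:lower}.

Let us compare this with earlier proofs, starting with the upper bound. In \cite{P} it is deduced from Theorem~\ref{thm:BVY}. The proof of that theorem in \cite{BVY} reduces to lines by the method of rotations and then uses a Vitali covering argument. A density argument is needed afterwards for non-smooth $u$. This route gives a constant of order $\sigma_N5^N/N$ in place of \eqref{eq:CN}; see \cite[Theorem 2.2]{BSVY}. There is a short proof by the maximal theorem \cite[Proposition 2.1]{BSVY}, but it excludes $q=1$ and its constant blows up as $q\to1$.

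Our proof of \eqref{eq:upper} is the main contribution of this note, and we have not seen it elsewhere. Its ingredients have been used for estimates in the opposite direction. Gobbino and Picenni \cite{GP} bound level-set functionals from below by dyadic subdivision of segments. Closest to our argument is the work of Dai, Yang, Yuan and Zhao \cite[Lemma 2.2]{DYYZ}, inspired by Frank \cite{F}. They iterate positive parts of differences over dyadic scales, again to bound such functionals from below.

Our proof of \eqref{eq:lower} is a streamlined form of Poliakovsky's. The logarithmic average over scales and the reduction to bounded functions are taken from \cite{P}. There the average is split into several ranges depending on three auxiliary parameters, and is then combined with subadditivity lemmas and the formula of Bourgain, Brezis and Mironescu \cite{BBM} and D\'avila \cite{D}. Here these steps are replaced by the single line \eqref{eq:cake} and the definition of a weak derivative.

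Other proofs of lower bounds are known. The one in \cite[Section 4]{BSVY} uses Lorentz duality and the same formula of \cite{BBM}, and concerns the supremum over $s$. Those in \cite{GP,DYYZ} control even the lower limit, which we do not attempt for general $u$. They do not by themselves give the constant in \eqref{eq:main} for all $q$; for $q=1$ one needs in addition the fine $BV$ estimate of Lahti \cite{L}.

We leave one question open: what is the best constant in \eqref{eq:upper}? By \eqref{eq:fatou} below it is at least $1/N$.

\section{Proof of Theorem \ref{thm:key}}

For $h\in\R^N$ let $\Omega_h:=\{x\in\Omega: x+h\in\Omega\}$, and for $t>0$ let
\[
g(t):=\int_{S^{N-1}}\int_{\Omega_{t\n}}\frac{|u(x+t\n)-u(x)|^q}{t^q}\,dx\,d\Hs(\n).
\]
We need only the following textbook facts about weak derivatives. Their proofs are included in the Appendix.

\begin{lemma}\label{lem:basic}
Let $\Omega\subset\R^N$ be open, $q\ge1$ and $u\in L^q(\Omega,\R^m)$.
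\begin{itemize}
\item[(a)] $\E_q(u,\Omega)\le\liminf_{t\to0^+}g(t)$.
\item[(b)] If $\Omega$ is convex, then $g(t)\le\E_q(u,\Omega)$ for every $t>0$.
\item[(c)] If open sets $G_j$ increase to $\Omega$ and $u_j\to u$ in $L^q(\Omega,\R^m)$, then $\E_q(u,\Omega)\le\liminf_{j}\E_q(u_j,G_j)$.
\item[(d)] $k_{q,N}\,D_q(u,\Omega)\le\E_q(u,\Omega)\le\sigma_N\,D_q(u,\Omega)$.
\end{itemize}
\end{lemma}

Fix a Borel representative of $u$. Define $f$ on $\R^N\times\R^N$ by
\[
f(x,h):=\frac{|u(x+h)-u(x)|^q}{|h|^{q+N}}\quad\text{if $h\ne0$ and $x\in\Omega_h$},
\]
and $f(x,h):=0$ otherwise. Then $\mu_{u,\Omega}(s)=\Leb^{2N}(\{f>s\})$, and \eqref{eq:J} reads
\[
J(\e,s)=\int_{|h|>\e}\int_{\R^N}\big(f(x,h)-s\big)_+\,dx\,dh\qquad(\e>0,\ s\ge0).
\]
In polar coordinates,
\begin{equation}\label{eq:polar}
\int_{a<|h|<b}\int_{\R^N}f(x,h)\,dx\,dh=\int_a^b g(t)\,\frac{dt}{t}\qquad(0<a<b\le+\infty).
\end{equation}
Since $g(t)\le2^q\sigma_N\|u\|_{L^q}^q\,t^{-q}$, it follows that $J(\e,s)$ is always finite.

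\begin{proof}[Proof of \eqref{eq:upper}]
If $x$ and $x+2h$ belong to the convex set $\Omega$, so does $x+h$. Hence, by the convexity of $|\cdot|^q$,
\[
2^Nf(x,2h)\le\tfrac12f(x,h)+\tfrac12f(x+h,h)\qquad\text{for all }x,h\in\R^N .
\]
Fix $s>0$. Apply the convex non-decreasing function $\tau\mapsto(\tau-s)_+$ to get
\[
2^N\big(f(x,2h)-2^{-N}s\big)_+\le\tfrac12\big(f(x,h)-s\big)_++\tfrac12\big(f(x+h,h)-s\big)_+ .
\]
Integrate over $x\in\R^N$ and $|h|>\e$. As $2^N$ is the Jacobian of $h\mapsto2h$, we obtain
\begin{equation}\label{eq:doubling}
J(2\e,2^{-N}s)\le J(\e,s).
\end{equation}
The function $(f-2^{-N}s)_+-(f-s)_+$ is non-negative, and it equals $(1-2^{-N})s$ on $\{f>s\}$. So \eqref{eq:doubling}, \eqref{eq:polar} and Lemma~\ref{lem:basic}(b) give
\begin{align*}
(1-2^{-N})\,s\,\Leb^{2N}\big(\{f>s,\ |h|>2\e\}\big)
&\le J(2\e,2^{-N}s)-J(2\e,s)\\
&\le J(\e,s)-J(2\e,s)\\
&\le\int_\e^{2\e}g(t)\,\frac{dt}{t}\;\le\;\E_q(u,\Omega)\ln2 .
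\end{align*}
Let $\e\to0^+$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $L,s_0\in(0,+\infty)$ be such that
\begin{equation}\label{eq:tail}
\mu_{u,\Omega}(s)\le L/s\qquad\text{for all }s\ge s_0 .
\end{equation}
It is enough to show that $\E_q(u,\Omega)\le(N+q)L$.

Suppose first that $\Omega$ is bounded and $|u|\le M$ for some $M>0$. On $\{|h|>\e\}$ we have $f\le T_\e:=(2M)^q\e^{-(N+q)}$. By \eqref{eq:polar} and the layer-cake formula, for small $\e$,
\begin{equation}\label{eq:cake}
\int_\e^1g(t)\,\frac{dt}{t}\le J(\e,0)\le\int_0^{T_\e}\mu_{u,\Omega}(s)\,ds
\le s_0\,\Leb^N(\Omega)^2+L\ln\frac{T_\e}{s_0}.
\end{equation}
Divide by $\ln(1/\e)=\int_\e^1dt/t$ and let $\e\to0^+$. This gives $\liminf_{t\to0^+}g(t)\le(N+q)L$, and Lemma~\ref{lem:basic}(a) yields the claim.

In general, let $G_j:=\Omega\cap B_j(0)$ and $u_j:=P_j\circ u$, where $P_j$ is the nearest-point projection of $\R^m$ onto $\{|\xi|\le j\}$. Since $P_j$ is $1$-Lipschitz, \eqref{eq:tail} also holds for $(u_j,G_j)$. Thus $\E_q(u_j,G_j)\le(N+q)L$, and Lemma~\ref{lem:basic}(c) completes the proof.
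\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Theorem~\ref{thm:key} and Lemma~\ref{lem:basic}(d), the lower bound in \eqref{eq:main} holds on every open set. For the same reason the upper bound holds on every convex open set, including $\R^N$, with $C_\Omega=1$ and $\widetilde C_N$ as in \eqref{eq:CN}.

As in \cite{P}, we pass to other domains by extension. Suppose that for every $u\in L^q(\Omega,\R^m)$ with $D_q(u,\Omega)<\infty$ there is $v\in L^q(\R^N,\R^m)$ such that
\begin{equation}\label{eq:ext}
v-u\ \text{ is constant on }\Omega,\qquad D_q(v,\R^N)\le C_\Omega^q\,D_q(u,\Omega).
\end{equation}
Then the upper bound follows, because for every $s>0$
\[
s\,\mu_{u,\Omega}(s)\le s\,\mu_{v,\R^N}(s)\le\widetilde C_N\,D_q(v,\R^N)\le C_\Omega^q\,\widetilde C_N\,D_q(u,\Omega).
\]

It remains to recall why Lipschitz domains satisfy \eqref{eq:ext}. Let $G$ be a bounded Lipschitz domain. The classical extension theorem and Poincar\'e inequality (see \cite[Chapter 13]{Le} and \cite[Proposition 3.21 and Theorem 3.44]{AFP}) provide a constant $K_G$ with the following property. Every $w\in L^q(G,\R^m)$ with $D_q(w,G)<\infty$ has an extension $E_Gw\in L^q(\R^N,\R^m)$, and
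\begin{align*}
D_q(E_Gw,\R^N)^{1/q}&\le K_G\big(\|w\|_{L^q(G)}+D_q(w,G)^{1/q}\big),\\
\|w-w_G\|_{L^q(G)}&\le K_G\,D_q(w,G)^{1/q},
\end{align*}
where $w_G$ is the mean of $w$ over $G$.\footnote{The usual proofs give $K_G$ independent of $q$ and $m$. The operator $E_G$ is built from finitely many fixed cut-offs and bi-Lipschitz reflections. The second inequality follows, by Young's inequality and smooth approximation, from the estimate $|w(x)-w_G|\le C(G)\int_G|\nabla w(y)|\,|x-y|^{1-N}dy$; see for example \cite{H}.}

If $\Omega$ is bounded, take $v:=E_\Omega(u-u_\Omega)$. If $\Omega$ is unbounded and $N\ge2$, then $\Omega$ contains the complement of some ball $B_R(0)$, and $G:=\Omega\cap B_{2R}(0)$ is a bounded Lipschitz domain. Take $v:=u_G+E_G(u-u_G)$ on $B_{2R}(0)$ and $v:=u$ outside $B_R(0)$; the two definitions agree on the overlap. In both cases \eqref{eq:ext} holds. Finally, if $N=1$ then $\Omega$ is convex and no extension is needed. \qed

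\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:basic}}

For $\f\in C_c^\infty(\Omega_{t\n},\R^m)$, a change of variables gives
\begin{equation}\label{eq:parts}
\begin{split}
\int_{\Omega_{t\n}}\frac{u(x+t\n)-u(x)}{t}\cdot\f(x)\,dx
&=\int_\Omega u(x)\cdot\frac{\f(x-t\n)-\f(x)}{t}\,dx\\
&=-\int_0^1\!\!\int_\Omega u(x)\cdot\partial_{\n}\f(x-\theta t\n)\,dx\,d\theta .
\end{split}
\end{equation}

(a) A fixed $\f\in C_c^\infty(\Omega,\R^m)$ is admissible in \eqref{eq:parts} for all small $t$, and the right-hand side tends to $-\int_\Omega u\cdot\partial_{\n}\f\,dx$. By H\"older's inequality,
\[
V_{\n}(u,\Omega)^q\le\liminf_{t\to0^+}\int_{\Omega_{t\n}}\frac{|u(x+t\n)-u(x)|^q}{t^q}\,dx .
\]
Integrate in $\n$ and apply Fatou's lemma.

(b) If $\Omega$ is convex, each translate $\f(\cdot-\theta t\n)$ in \eqref{eq:parts} is supported in $\Omega$. So the right-hand side is at most $V_{\n}(u,\Omega)\|\f\|_{L^{q'}}$. By duality, the difference quotient has $L^q(\Omega_{t\n})$ norm at most $V_{\n}(u,\Omega)$. Raise to the power $q$ and integrate in $\n$.

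(c) Each test function in $\Omega$ is supported in $G_j$ for large $j$. Hence $V_{\n}(u,\Omega)\le\liminf_jV_{\n}(u_j,G_j)$, and Fatou's lemma applies.

(d) If $\E_q(u,\Omega)<\infty$, then $V_{\n}(u,\Omega)<\infty$ for $N$ linearly independent directions, and the Riesz representation theorem gives $D_q(u,\Omega)<\infty$. So we may assume the latter. For $q>1$ let $d\nu:=|\nabla u|^qdx$ and $A:=\nabla u/|\nabla u|$. For $q=1$ let $\nu:=\|Du\|$ and write $Du=A\nu$. In both cases $|A|=1$ $\nu$-a.e., $\nu(\Omega)=D_q(u,\Omega)$, and
\[
\E_q(u,\Omega)=\int_\Omega\int_{S^{N-1}}|A(x)\n|^q\,d\Hs(\n)\,d\nu(x).
\]
If $|A|=1$, there is a unit vector $e\in\R^m$ with $|A^Te|=1$, and then $|A^Te\cdot\n|\le|A\n|\le1$. So the inner integral lies between $k_{q,N}$ and $\sigma_N$. \qed

\subsection{The conventions in Theorem \ref{thm:main}}\label{sec:conv}

The following remarks justify Remark~\ref{rem:conv}. They are not used in the proofs above.

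\begin{remark}[Non-compact boundaries]
The planar domain
\[
\Omega:=\big((-1,+\infty)\times(0,3)\big)\setminus\big([0,+\infty)\times[1,2]\big)
\]
has uniformly Lipschitz boundary. For $R>0$, let $u(x):=(\min\{x_1,1,R+2-x_1\})_+$ if $x_2>2$, and $u(x):=0$ otherwise. Then $D_q(u,\Omega)=2$. The pairs with $x\in(1,R+1)\times(2,3)$ and $y\in(x_1,x_1+1)\times(0,1)$ satisfy $|u(y)-u(x)|=1$ and $|y-x|<4$. Hence $\mu_{u,\Omega}(4^{-q-2})\ge R$, and the upper bound in \eqref{eq:main} fails for every choice of $C_\Omega$.
\end{remark}

\begin{remark}[The Hilbert--Schmidt norm]\label{rem:norm}
This norm dominates the operator norm, and equals it if $\min\{m,N\}=1$. So only the lower bound for $m,N\ge2$ is in question.

If $|A|_{HS}=1$, then $|A\n|^2=\sum_i\lambda_i(v_i\cdot\n)^2$ with unit vectors $v_i$ and weights $\lambda_i\ge0$ of sum $1$. For $q\le2$, concavity gives $|A\n|^q\ge\sum_i\lambda_i|v_i\cdot\n|^q$. Thus Lemma~\ref{lem:basic}(d) and Theorem~\ref{thm:main} hold unchanged.

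To treat $q>2$, we note that every $u\in W^{1,q}(\Omega,\R^m)$, $q\geq1$, satisfies
\begin{equation}\label{eq:fatou}
\liminf_{s\to+\infty}s\,\mu_{u,\Omega}(s)\ge\frac1N\,\E_q(u,\Omega);
\end{equation}
compare \cite[Section 4]{P} and \cite[Lemma 3.2]{BSVY}. Indeed, with $s=\e^{-N}$ and $y=x+\e z$,
\[
s\,\mu_{u,\Omega}(s)=\Leb^{2N}\bigg(\bigg\{(x,z)\;:\;x\in\Omega_{\e z},\
\Big|\frac{u(x+\e z)-u(x)}{\e}\Big|^q>|z|^{q+N}\bigg\}\bigg).
\]
The quotient converges to $\nabla u(x)z$ in $L^1_{loc}(\Omega\times\R^N)$, and the set $\{|\nabla u(x)z|^q>|z|^{q+N}\}$ has measure $\E_q(u,\Omega)/N$. Fatou's lemma, applied along a.e.\ convergent subsequences, gives \eqref{eq:fatou}. The same identity shows that \eqref{eq:fatou} is an equality for linear maps on bounded sets.

For $q>1$, a finite upper limit in \eqref{eq:main} forces $u\in W^{1,q}$ by Theorem~\ref{thm:main}. So the Hilbert--Schmidt version of the lower bound holds whenever
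\[
\frac{k_{q,N}}{N+q}\,|A|_{HS}^q\le\frac1N\int_{S^{N-1}}|A\n|^q\,d\Hs(\n)
\qquad\text{for all }A\in\R^{m\times N},
\]
and otherwise it fails already for a linear map on a ball. Failure does occur for large $q$. For $Ax=(x_1,x_2,0,\dots,0)$ the right-hand side is at most $\sigma_N/N$, while the left-hand side equals $2^{q/2}k_{q,N}/(N+q)$ and tends to $+\infty$ with $q$.
\end{remark}

\end{document}
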